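# Boltzmann's law in a ring of interacting classical spins at all energies and couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the isolated ring of $N$ classical spins for which Borgonovi and Izrailev argued that Boltzmann's law survives a strong interaction. For even $N$ it is proved that the distribution of $k$ consecutive spins on the energy surface differs from the Gibbs distribution, taken at the microcanonical temperature, by $O(k/N)$. This order is optimal, and the constants depend neither on the field $B$, nor on the coupling $J$, nor on the energy. The result thus extends to the edges of the band, where the correlation length may exceed the size of the ring. The energy of a spin in its local field obeys Boltzmann's law with an error $O(1/N)$ throughout. Its energy in the external field does so asymptotically if and only if $|J|\ll B+|T|$.

PACS numbers: 05.20.Gg, 05.45.-a, 75.10.Hk

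## I. Introduction

A small part of a closed system is expected to use the remainder as a heat bath. The usual argument for this needs a weak coupling and a bath made of many nearly independent pieces. In a finite interacting system both requirements may fail, and it is natural to ask how much of the canonical description is then left.

Borgonovi and Izrailev [1] studied this question for a ring of classical spins in a magnetic field. They treated the magnetic and interaction energies as independent Gaussian variables. In this way they found that, for large $N$, the single particle energy follows Boltzmann's law at the microcanonical temperature, even for strong coupling. They also pointed out that these approximations break down near the edges of the energy band.

For independent particles the rigorous theory is essentially complete. Diaconis and Freedman [2] showed, under smoothness and moment conditions, that fixing the sum of $N$ variables changes the law of $k$ of them by an amount of order $k/N$, *uniformly in the value of the sum*. For interacting particles the local limit approach goes back to Dobrushin and Tirozzi [3]. Sharp bounds at fixed magnetization are known for discrete spins under a mixing condition [4], and for chains of real spins with a given quadratic interaction [5]. At fixed energy, Cancrini and Olla [6] proved the $1/N$ correction of Lebowitz, Percus and Verlet [7]. They work at a fixed temperature away from singularities, and assume bounds on the derivatives of the microcanonical averages. The finite size theorems for energy shells of quantum spins [8,9] assume exponential decay of correlations.

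None of these results for interacting systems is uniform as the correlation length diverges. In the model of Ref. [1] this happens at the band edges whenever $B\le2|J|$. As is known for double well chains [10,11], the correlation length grows exponentially in $1/T$ for $B<2|J|$, and as $T^{-1/3}$ at the critical field $B=2|J|$.

In this paper we show that the uniform $k/N$ law nevertheless holds in the interacting ring, with the same constants for all fields, couplings and energies. We then determine when the Boltzmann law of Ref. [1] is valid. The general scheme, Fourier inversion combined with a perturbed transfer operator, is due to Nagaev [12]. The new part is the control of this operator at complex temperatures through the critical field and in the presence of tunnelling.

## II. The model and its two temperatures

The spins $\vec S_i=(x_i,y_i,z_i)$ are unit vectors with $\vec S_{N+1}=\vec S_1$, and the Hamiltonian is [1]

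$$H=B\sum_{i=1}^N z_i+J\sum_{i=1}^N y_iy_{i+1}.\tag{1}$$

We take $B\ge0$ and choose the unit of energy so that $B+|J|=1$. Both the ideal gas ($J=0$) and the infinitely strong interaction ($B=0$) are included.

Let $dS$ be the normalized uniform measure on the sphere. The density of states and the microcanonical average are

$$\rho(E)=\int\delta(H-E)\prod_i dS_i,\qquad \langle F|E\rangle=\frac1{\rho(E)}\int F\,\delta(H-E)\prod_i dS_i,\tag{2}$$

understood as limits over thin shells. The partition function and the canonical average are denoted by $Z(\beta)$ and $\langle F\rangle_\beta$.

An energy $E_{\min}<E<E_{\max}$ defines two inverse temperatures. The *microcanonical* one is $\beta_{mc}=\rho'(E)/\rho(E)$. The *canonical* one is the real solution $\beta$ of $\langle H\rangle_\beta=E$. We compare the ensembles through the total variation distance

$$D_k=\tfrac12\sup_F\big|\langle F|E\rangle-\langle F\rangle_{\beta_{mc}}\big|.\tag{3}$$

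Here and below $F$ is a real measurable function of $\vec S_1,\dots,\vec S_k$, with $|F|\le1$ and $1\le k\le N/2$.

Our main result is the following. *There are numerical constants $c,C,N_0>0$ such that, for every even $N\ge N_0$, every $B$ and $J$, and every $E_{\min}<E<E_{\max}$,*

$$|\beta_{mc}-\beta|\le C\,\frac{1+|\beta|}{N},\tag{4}$$

$$D_k\le C\,\frac kN\quad\text{for all }k,\qquad D_k\ge c\,\frac kN\quad\text{for }k\ge5 .\tag{5}$$

*With the same uniformity, the leading correction is*

$$\langle F|E\rangle=\langle F\rangle_{\beta_{mc}}-\frac{\partial_\beta^2\langle F\rangle_\beta}{2\,\mathrm{Var}_\beta H}+O\Big[\frac kN\Big(\sqrt{k/N}+N^{-1/6}\Big)\Big].\tag{6}$$

Equation (6) is the formula of Refs. [6,7] written around $\beta_{mc}$. It holds here with no assumption on the temperature or on the regularity of the averages.

The quantity studied in Ref. [1] is the distribution $n(h|E)$ of $h=z_1$, which we normalize to one. Let $\Delta$ be its total variation distance from the Boltzmann density proportional to $e^{-\beta_{mc}Bh}$ on $[-1,1]$. *Under the same conditions,*

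$$c\min(1,\theta^2)-\frac CN\le\Delta\le C\min(1,\theta^2)+\frac CN,\qquad \theta=\frac{|\beta J|}{1+|\beta|B}.\tag{7}$$

Odd $N$ is discussed at the end of Sec. IV.

In the derivations, $c$ and $C$ are positive numerical constants which may change from line to line. We write $A\asymp A'$ when $cA'\le A\le CA'$.

For even $N$ the map $y_i\to(-1)^iy_i$ reverses the sign of $J$. Combined with $z_i\to-z_i$, it reverses the sign of $H$. We may therefore assume from now on that

$$H=B\sum_i z_i-J\sum_i y_iy_{i+1},\qquad J\ge0,\quad\beta\ge0.\tag{8}$$

Nearby inverse temperatures, possibly complex, are written as $\beta_s=\beta+(1+\beta)s$. They are used for $|s|\le s_0$, where $s_0$ is a small numerical constant which is decreased when necessary.

## III. Spins with frozen neighbours

Let us begin with a spin whose two neighbours are held fixed. It is then a free spin in the *local field* $\vec b=(0,-J(y_{i-1}+y_{i+1}),B)$, of modulus $b$. Any projection of a uniform unit vector is uniform on $[-1,1]$. Hence the energy $\epsilon=\vec b\cdot\vec S_i$ has a canonical density proportional to $e^{-\beta\epsilon}$ on $[-b,b]$. The maximum of this density is

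$$p_{\max}=\frac{\beta}{1-e^{-2\beta b}}\le\beta+\frac1{2b}\le\frac{3(1+\beta)}{2a},\qquad a=\min\{1,(1+\beta)b\}.\tag{9}$$

Being monotone, the density is a mixture of uniform densities on intervals of lengths $l$, and the mean of $1/l$ is $p_{\max}$. Since $|\sin x/x|\le(1+x^2/3)^{-1/2}$, each of them has a characteristic function bounded by $(1+\tau^2l^2/12)^{-1/2}$ at frequency $\tau$. This bound is concave in $1/l$, so Jensen's inequality gives

$$\big|\langle e^{-it(1+\beta)\epsilon}\rangle\big|\le(1+a^2t^2/27)^{-1/2}.\tag{10}$$

For small $B$ the local field may nearly vanish. To deal with this we release the spin $i+1$ as well, keeping $i-1$ and $i+2$ frozen. Then

$$\mathrm{Prob}(a\le x)\le Cx\qquad(x>0).\tag{11}$$

Indeed, if $(1+\beta)B\ge1/2$, then $a\ge1/2$. Otherwise $J\ge1/2$ and $\beta B\le1/2$. In that case the density of $y_{i+1}$ is, up to a bounded factor, proportional to $e^{\beta Jy_{i+1}y_{i+2}}\sinh(\beta b)/\beta b$. The logarithm of this expression has slope at most $2\beta$, so the density is at most $C(1+\beta)$. Since $b\ge|y_{i-1}+y_{i+1}|/2$, Eq. (11) follows.

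In particular the mean of $a^{-1/2}$ is bounded. The right side of Eq. (10) is at most $(1+a^2t^2/27)^{-1/4}$, which is concave in $a^{-1/2}$. The characteristic function of the energy of the pair is therefore at most $(1+ct^2)^{-1/4}$ in modulus.

Outside the block $1,\dots,k$ one can place $\lfloor N/6\rfloor$ such pairs, separated by frozen spins, and they are conditionally independent. A similar device is used in Ref. [3]. With $Y=(1+\beta)(H-E)$ we obtain

$$\Psi_F(t)\equiv\langle Fe^{-itY}\rangle_\beta,\qquad|\Psi_F(t)|\le(1+ct^2)^{-N/30}.\tag{12}$$

By Fourier inversion, for $N\ge N_0$ the integrals in Eq. (2) exist at every energy and are continuously differentiable in $E$.

## IV. The interacting ring

### A. Spectrum of the transfer operator

Let $U(\vec S)$ be $Bz-Jy^2$ minus its minimum on the sphere. The minimum is reached at $|y|=y_*$, where $y_*^2=\max(0,1-B^2/4J^2)$. After a constant is subtracted from $H$, one has $Z(\beta_s)=\mathrm{Tr}\,K_s^N$, where $K_s$ acts on $L^2(dS)$ with kernel

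$$K_s(\vec S,\vec S')=\exp\Big\{-\frac{\beta_s}2\big[U(\vec S)+U(\vec S')+J(y-y')^2\big]\Big\}.\tag{13}$$

It commutes with the reflection $y\to-y$, so there are an even and an odd sector. The operator $K_0$ is positive semidefinite, and its largest eigenvalue belongs to the even sector.

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the Schatten norms, for which Hölder's inequality holds [13]. We are going to construct an integer $1\le\xi\le C(1+\beta)^{1/3}$ and an analytic function $\Lambda(s)$, positive for real $s$, with $|\log[\Lambda(s)/\Lambda(0)]|\le C$. The operator $T_s=K_s/\Lambda(s)$ will have three properties:

(a) $\|T_s^m\|\le C$ for $m\le\xi$, and $\|T_s^\xi\|_2\le C$.

(b) The largest eigenvalue $\ell$ of $T_0^\xi$ is at least $c$, and each sector contains at most one eigenvalue above $(1-c)\ell$.

(c) If $N_0\le N<4\xi$ and $N/2\le m\le N$, then $\|T_s^m\|_1\le C\,\mathrm{Tr}\,T_0^N$.

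#### 1. A criterion for the gap

Let $\nu$ be an even measure on $[-1,1]$. Let $L$ be a positive semidefinite operator on $L^2(\nu)$ with continuous kernel $L(y,y')=L(-y,-y')\ge0$. Given an even function $X(y)$, put $I_M=\{y\ge0:|X|\le M\}$. Suppose that

$$L(y,y)\le C,\quad\int(1+X^2)L(y,y)\,d\nu\le C,\quad\nu(I_{M_0})\ge c,\quad L\ge c_M>0\ \text{ on }I_M\times I_M,\tag{14}$$

where $M_0$ is a numerical constant. Then $L$ has property (b).

To see this, note first that $\ell\le\mathrm{Tr}\,L\le C$, while the indicator of $I_{M_0}$ as a trial function gives $\ell\ge c$. Suppose that one sector contains two eigenvalues not smaller than $\ell'\ge\ell/2$. By Mercer's expansion, every normalized $\varphi$ in the span of their eigenfunctions satisfies $\varphi(y)^2\le2L(y,y)/\ell$. Thus $|\varphi|\le C$ and $\int X^2\varphi^2d\nu\le C$.

For an $M$ fixed by these constants we get $\int_{I_M}\varphi^2d\nu\ge1/4$, and hence $\int_{I_M}|\varphi|\,d\nu\ge c$. Choose $\varphi$ with $\int_{I_M}\varphi\,d\nu=0$, and let $\varphi_\pm$ be its positive and negative parts. Then

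$$\ell-\ell'\ge(|\varphi|,L|\varphi|)-(\varphi,L\varphi)=4(\varphi_+,L\varphi_-)\ge c_M\Big(\int_{I_M}|\varphi|\,d\nu\Big)^2\ge c .$$

The last condition in Eq. (14) has been used only for $M_0$ and for this one value of $M$.

#### 2. Far from the critical point

Let $B\ge3J$, or $B\le J$, or $\beta\le\beta_*$, where $\beta_*$ is a numerical constant fixed in the next subsection. We take $\xi=1$ and $\Lambda=\int e^{-\beta U}dS$.

For $B\ge3J$ one has $U=B(1+z)-Jy^2$ and $y^2\le2(1+z)$, so that $B(1+z)/3\le U\le B(1+z)$. For $B\le J$ one has $U=J[x^2+(z+B/2J)^2]$ and $y_*\ge\sqrt3/2$. In both cases $J(|y|-y_*)^2\le3U$, and the set $\{U\le u\}$ has measure $\asymp u$ for $0\le u\le1$.

It follows that the probability measure $d\nu=e^{-\beta U}dS/\Lambda$ satisfies

$$\int e^{(1+\beta)U/4}d\nu\le C,\qquad\int X^2d\nu\le C,\qquad X=\sqrt{\beta J}\,(|y|-y_*).$$

Both bounds are immediate for $\beta\le\beta_*$.

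The first bound gives $\|T_s\|_2\le C$ for $|s|\le1/4$, which is (a). Moreover, $T_0$ is unitarily equivalent to the kernel $e^{-\beta J(y-y')^2/2}$ on $L^2(\nu)$. This kernel involves only $y$, and the second bound gives Eq. (14) with $c_M=e^{-2M^2}$. This proves (b), and (c) is empty.

#### 3. Close to the critical point

Now let $J<B<3J$ and $\beta>\beta_*$. Put $r=\sqrt{1-y^2}$ and $r_*=\sqrt{1-y_*^2}\ge1/2$. The minimum of $U$ at fixed $y$ is

$$V(y)=J(r-B/2J)^2-J(r_*-B/2J)^2\ge J(r-r_*)^2 .$$

Let $\mu^2=|B/2J-1|$ and $u=|y|-y_*$. For $B\le2J$ one has $V\asymp(y^2-y_*^2)^2$ and $y_*\asymp\mu$. For $B\ge2J$ one has $V=J[(1-r)^2+2\mu^2(1-r)]$. In both cases

$$V\asymp\mu^2u^2+u^4.\tag{15}$$

We define the length $\xi$ and the widths $\delta_m>0$ by

$$\xi=\big\lceil1/\max(\mu,\beta^{-1/3})\big\rceil\ge2,\qquad m\beta(\mu^2\delta_m^2+\delta_m^4)=1.\tag{16}$$

Since $\mu^2\xi^2+\xi^3/\beta\asymp1$, we have $\delta_\xi\asymp\sqrt{\xi/\beta}$. For $m\le4\xi$ we have $c\sqrt{m/\beta}\le\delta_m\le\beta^{-1/4}$. Also, $m\beta V\ge c\,u^2/\delta_m^2$ when $|u|\ge\delta_m$.

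Write $dS=dy\,d\phi/4\pi$, with $\phi$ the angle around the $y$ axis. In terms of the modified Bessel function $I_0$,

$$w_s(y)\equiv\int e^{-\beta_sU}\frac{d\phi}{4\pi}=\tfrac12\,e^{-\beta_sV}e^{-\beta_sBr}I_0(\beta_sBr).$$

Let $W_s(y)=w_s(y)/w_s(y_*)$, extended by zero outside $[-1,1]$. For large $\beta_*$,

$$|W_s|\le\overline W\equiv e^{C/\beta-\beta V/2}\,\mathbf 1_{|y|\le1},\qquad W_0\ge e^{-C/\beta-2\beta V}\ \text{ for }r\ge\tfrac14 .\tag{17}$$

Indeed, $e^{-\tau}I_0(\tau)=(2\pi\tau)^{-1/2}[1+O(1/|\tau|)]$ for large $\tau$ with $|\arg\tau|\le\pi/4$. For $r\ge1/4$ this gives $|W_se^{\beta_sV}|=\exp O(|r-r_*|+1/\beta)$, and $C|r-r_*|\le\beta V/4+C'/\beta$. For $r<1/4$ one has $V\ge c$, and so $|W_se^{\beta_sV}|\le C\sqrt\beta\le e^{\beta V/4}$.

We choose $\Lambda(s)=w_s(y_*)(2\pi/\beta_sJ)^{1/2}$, for which $\Lambda(s)/\Lambda(0)=(\beta/\beta_s)[1+O(1/\beta)]$. Let $G_s$ be the Gaussian convolution on $L^2(\mathbb R)$ with Fourier multiplier $e^{-p^2/2\beta_sJ}$. Define

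$$(A_s\psi)(y)=w_s(y_*)^{-1/2}\int e^{-\beta_sU/2}\,\psi\,\frac{d\phi}{4\pi}.$$

By the Schwarz inequality and Eq. (17), $\|A_s\|\le C$. Denoting the transpose by $A_s^{T}$, one has $T_s=A_s^{T}G_sA_s$ and $A_sA_s^{T}=W_s$. Therefore

$$T_s^m=A_s^{T}G_s^{1/2}\,\big(G_s^{1/2}W_sG_s^{1/2}\big)^{m-1}\,G_s^{1/2}A_s.\tag{18}$$

The complex phases can now be removed separately in position and in Fourier space. The multiplier of $G_s$ is bounded in modulus by $e^{-p^2/4\beta J}$, which defines a convolution $\overline G$. Thus $G_s^{1/2}$ and $W_s$ differ from $\overline G^{1/2}$ and $\overline W$ by contractions which commute with them. Hölder's inequality gives

$$\big\|(G_s^{1/2}W_sG_s^{1/2})^j\big\|_1\le\big\|\overline G^{1/2}\overline W^{1/2}\big\|_{2j}^{2j}=\mathrm{Tr}(\overline G\,\overline W)^j=\sqrt{\frac{\beta J}{\pi j}}\int dy\;\mathbb E\prod_{i=1}^j\overline W(y+\omega_i).$$

Here $\omega$ is a Gaussian random walk pinned at $\omega_0=\omega_j=0$. The product is at most $j^{-1}\sum_i\overline W(y+\omega_i)^j$, and $\int\overline W^jdy\le C\delta_j$ for $j\le4\xi$. Hence

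$$\|T_s^m\|_1\le C\sqrt{\beta/m}\;\delta_m\qquad(2\le m\le4\xi).\tag{19}$$

Equation (18) also gives $\|T_s^m\|\le Ce^{Cm/\beta}$. Together these bounds prove (a).

For the lower bounds, note that $T_0^m$ has the same nonzero eigenvalues, with the same parities, as $L_m=(W_0^{1/2}G_0W_0^{1/2})^m$. The kernel of $L_m$ is $G_0^m(y-y')$ times the mean product of the weights along a Gaussian walk pinned at $y$ and $y'$.

Let $m\le4\xi$, and let $y,y'$ lie within $M\delta_m$ of $y_*$. The pinned walk is a sampled Brownian bridge, and $\delta_m\ge c\sqrt{m/\beta}$. So with probability at least $c$ it stays within $\delta_m$ of the straight line. On this event $m\beta V\le C_M$ along the walk. Also $r\ge1/4$, provided that $(M+1)\beta_*^{-1/4}\le1/10$. By Eq. (17),

$$L_m(y,y')\ge c_M\,G_0^m(y-y').\tag{20}$$

Taking $m=N$, $M=1$ and $y=y'$, we get $\mathrm{Tr}\,T_0^N\ge c\sqrt{\beta/N}\,\delta_N$. With Eq. (19) this proves (c).

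Finally we apply the criterion (14) with $d\nu=dy/\delta_\xi$, $L=\delta_\xi L_\xi$, $X=u/\delta_\xi$ and $M_0=1$. The first condition follows from Eq. (17), the third is clear, and the fourth is Eq. (20). For the second, we bound the product along the walk as before and use $X(y)^2\le2X(y+\omega_i)^2+2\omega_i^2/\delta_\xi^2$. Since $\mathbb E\,\omega_i^2\le C\delta_\xi^2$, the integral is at most $C\int(1+X^2)\overline W^\xi d\nu\le C$.

The value of $M$ required by the criterion does not depend on $\beta_*$. We can therefore fix $\beta_*$ at this point, and (b) is proved.

#### 4. Complex temperatures

By (a) and Cauchy's estimate, $\|T_s^\xi-T_0^\xi\|\le C|s|$. The operator $T_0^\xi$ is self-adjoint and has the gap (b), so analytic perturbation theory [14] applies in a disc of fixed radius. The largest even eigenvalue of $K_0$ continues to an analytic eigenvalue $\lambda_0(s)$ of $K_s$, with a bounded rank one projection $\Pi_0(s)$. Moreover $|\lambda_0(s)/\Lambda(s)|^\xi\asymp1$, and $\log[\lambda_0(s)/\lambda_0(0)]$ is bounded.

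Let $\lambda_1$ be the largest odd eigenvalue of $K_0$, and define the *splitting* $g=\xi\log(\lambda_0/\lambda_1)$ at $s=0$. Fix a constant $g_0\le1/10$ smaller than half the gap in (b). If $g\le g_0$ we say that there is a *doublet*. Then $\lambda_1$ is isolated in its own sector. It has an analytic continuation with a bounded projection $\Pi_1(s)$, and $g(s)$ is analytic with $|g(s)|\le1/e$.

Put $\hat K_s=K_s/\lambda_0(s)$. For $m\ge2\xi$ we have, in trace norm,

$$\hat K_s^m=\Pi_0(s)+e^{-mg(s)/\xi}\,\Pi_1(s)+O(e^{-cm/\xi}),\tag{21}$$

where $\Pi_1$ is omitted if there is no doublet. Indeed, $\|\hat K_s^\xi(1-\Pi_0-\Pi_1)\|\le1-c$ at $s=0$, and hence for small $s$. Two factors $\hat K_s^\xi$ are estimated in the norm $\|\cdot\|_2$, and the leftover power smaller than $\xi$ by (a).

The observable $F$ is represented by the kernel

$$F_s(\vec S_1,\vec S_{k+1})=\int F\prod_{i=1}^k\hat K_s(\vec S_i,\vec S_{i+1})\,dS_2\cdots dS_k .$$

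It is bounded pointwise by the kernel of $K_{\mathrm{Re}\,s}^k/|\lambda_0(s)|^k$. The function $\log\lambda_0$ is real on the real axis and has a bounded second derivative. Therefore

$$\|F_s\|\le\big|\lambda_0(\mathrm{Re}\,s)/\lambda_0(s)\big|^k\le e^{Ck|s|^2}.\tag{22}$$

This applies also to $\hat K_s^k$, which corresponds to $F=1$. We shall need the quantities

$$f_0(s)=\mathrm{Tr}\,F_s\Pi_0(s),\qquad Q_s=F_s-f_0(s)\hat K_s^k,\qquad d(s)=\mathrm{Tr}\,Q_s\Pi_1(s).\tag{23}$$

All three are bounded by $Ce^{Ck|s|^2}$, and $\mathrm{Tr}\,Q_s\Pi_0(s)=0$.

### B. The tunnelling doublet

The splitting can be arbitrarily small, so the second term in Eq. (21) need not decay around the ring. We now show that a small splitting also varies slowly with the temperature, and that a block of spins hardly distinguishes the two states. Namely, if there is a doublet,

$$|g'(0)|\le Cg^{2/3},\qquad|g''(0)|\le Cg^{1/3},\qquad|d(s)|\le Ck\,(g^{2/3}+|s|^2)\,e^{Ck|s|^2}.\tag{24}$$

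Take a real $s\in[0,s_0]$ and put $\kappa=\beta_sJ$ and $p=\beta_sB$. Up to a factor common to all eigenvalues, the eigenvalue problem is

$$\lambda\varphi(y)=\int_{-1}^1e^{\kappa yy'}\varphi(y')\,w(y')\,dy',\qquad w=I_0(pr),\qquad\int\varphi^2w\,dy=1.$$

On $(0,1]$ the two sectors have the positive kernels $2\cosh\kappa yy'$ and $2\sinh\kappa yy'$. Hence the leading eigenfunctions $\varphi_0$ and $\varphi_1$ are simple in their sectors and positive there, and $\lambda_1/\lambda_0\le\tanh\kappa$. In particular a doublet requires $\beta\ge1$.

Consider the Markov kernel $P(y,dy')=e^{\kappa yy'}\varphi_0(y')w(y')\,dy'/\lambda_0\varphi_0(y)$. It is reversible with respect to $d\pi=\varphi_0^2w\,dy$. The function $\chi=\varphi_1/\varphi_0$ satisfies $P^\xi\chi=e^{-g(s)}\chi$ and $\pi(\chi^2)=1$.

The kernel $P$ has a monotone likelihood ratio, so it preserves increasing functions. Since $\chi$ is the limit of the normalized iterates $P^j\,\mathrm{sign}(y)$, it is increasing. Thus $\chi^2$ increases with $|y|$.

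Let us first show that $\chi^2$ is almost constant. The function $|\chi|$ is even and satisfies $P^\xi|\chi|\ge e^{-g(s)}|\chi|$. Put $\alpha=\pi(|\chi|)$. The gap in the even sector gives

$$1-\alpha^2=\pi\big[(|\chi|-\alpha)^2\big]\le Cg(s).$$

The function $|\chi|-P^\xi|\chi|$ has mean zero and is at most $g(s)|\chi|$, so its norm in $L^1(\pi)$ is at most $2g(s)$. Applying $P^\xi$ a total of $j$ times, we get $\pi(||\chi|-\alpha|)\le2jg(s)+e^{-cj}$. We take $j$ of order $\log[1/g(s)]$ and write $\chi^2-1=(|\chi|-\alpha)^2+2\alpha(|\chi|-\alpha)+\alpha^2-1$. This gives

$$\pi(|\chi^2-1|)\le Cg(s)\log[1/g(s)].\tag{25}$$

Next we differentiate the eigenvalues. Let $R=I_1/I_0$. First order perturbation theory, followed by an integration by parts, gives

$$\beta_s\frac{d\log\lambda}{d\beta_s}=\int\big[prR(pr)\varphi^2+y\varphi\varphi'\big]w\,dy=\int\Gamma\varphi^2w\,dy+\varphi(1)^2-\tfrac12,$$

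where $\Gamma=pR(pr)(1+r^2)/2r$. Subtracting the identities for $\varphi_0$ and $\varphi_1$,

$$\frac{\beta_s}{\xi}\frac{dg}{d\beta_s}=-\pi\big[(\chi^2-1)\Gamma\big]-\varphi_0(1)^2\big[\chi(1)^2-1\big].\tag{26}$$

The last term is not positive, because $\chi^2$ has mean one and is largest at $y=1$.

The function $\Gamma$ is almost monotone. With $q(\tau)=\tau R'(\tau)/R(\tau)$ one finds

$$\frac{d\Gamma}{dr}=\frac{pR(pr)}{2r^2}\big[(1+r^2)\,q(pr)-(1-r^2)\big].$$

The product formula for $I_0$ gives $R(\tau)/\tau=\sum_n2/(\tau^2+j_n^2)$, with $j_n$ the positive zeros of the Bessel function of order zero. Hence $q<1$ for $\tau>0$. Also $q=1-\tau^2/4+O(\tau^4)$ near zero, and $q\sim1/2\tau$ at infinity. It follows that $q\le[1+c\min(\tau^2,\tau)]^{-1}$.

Thus $d\Gamma/dr\le p$ always. For large $p$ the derivative can be positive only where $1-r^2\le C/p$, and there it is at most $C$. So the positive part of $d\Gamma/dr$ has integral at most $C/(1+p)$. In other words, $\Gamma$ is an increasing function of $|y|$ plus a remainder bounded by $C/(1+p)$.

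Two increasing functions of $|y|$ have a nonnegative covariance. Only the remainder can therefore make the right side of Eq. (26) positive. Since $\xi\le C(1+p)$, Eq. (25) yields

$$g'(s)\le Cg(s)\log[1/g(s)].\tag{27}$$

Integration gives $g(s)\le g\exp[Cs\log(1/g)]$. Thus $0\le g(s)\le Cg$ on the interval $0\le s\le s_0g^{1/3}$. Since $g'''$ is bounded, the polynomial $g'(0)s+g''(0)s^2/2$ is $O(g)$ on that interval. Evaluating it at the midpoint and at the endpoint gives the first two bounds in Eq. (24).

On the same interval, $d(s)$ is an average over the stationary infinite chain,

$$d(s)=\mathbb E\big[(F-f_0)(\chi\chi'-1)\big],\qquad\chi=\chi(y_1),\quad\chi'=\chi(y_{k+1}).$$

Here $2|\chi\chi'-1|\le|\chi^2-1|+|\chi'^2-1|+(\chi-\chi')^2$ and $\mathbb E(\chi-\chi')^2\le2kg(s)/\xi$. By Eq. (25), $|d(s)|\le Ckg^{2/3}$ on the interval.

If $kg^{2/3}\ge1$, the last bound in Eq. (24) already follows from Eq. (22). Otherwise we use Cauchy's estimate on discs of radius $ck^{-1/2}$, which gives $|d''(s)|\le Cke^{Ck|s|^2}$. Comparing the two ends of the interval shows that $|d'(0)|\le Ckg^{1/3}$. Taylor's formula then completes the proof of Eq. (24).

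### C. Canonical averages in the finite ring

Put $\zeta(s)=\mathrm{Tr}\,\hat K_s^N$, so that $Z(\beta_s)=\lambda_0(s)^N\zeta(s)$. The canonical average of $F$ is

$$f(s)\equiv\langle F\rangle_{\beta_s}=\mathrm{Tr}(F_s\hat K_s^{N-k})/\zeta(s).$$

We now show that $Z$ has no zeros for $|s|\le cN^{-1/3}$, and that

$$|\partial_s^2\log Z|+|\partial_s^3\log Z|\le CN\qquad\text{for }|s|\le cN^{-1/3},\tag{28}$$

$$|f'(s)|\le C\sqrt k,\quad|f''(s)|\le Ck\qquad\text{for }|s|\le\eta\equiv c\min(k^{-1/2},N^{-1/3}).\tag{29}$$

Let $n=N/\xi$, and let $n_0\ge4$ be a large numerical constant.

Suppose first that there is no doublet, or that $n\le n_0$. Then $\|\hat K_s^m\|_1\le C\zeta(0)$ for $N/2\le m\le N$. For $n<4$ this is property (c), and for $n\ge4$ it follows from Eq. (21) and $\zeta(0)\ge1$. In particular $|\zeta(s)|\le C\zeta(0)$, so that $|\zeta(s)/\zeta(0)-1|\le1/2$ on a disc of fixed radius. On that disc $|f(s)|\le Ce^{Ck|s|^2}$. Cauchy's estimates give Eqs. (28) and (29).

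Suppose now that there is a doublet and $n>n_0$. For $|s|\le cn^{-1/3}$ with $c$ small, Eq. (24) gives

$$n|g(s)-g|\le Cn\big(g^{2/3}|s|+g^{1/3}|s|^2+|s|^3\big)\le\tfrac14\max(1,ng).$$

If $ng\le1$, then $e^{-ng(s)}$ is bounded and has a positive real part. If $ng\ge1$, its modulus is below $1/2$. In either case $\zeta=1+e^{-ng(s)}+O(e^{-cn})$ is bounded, with $\mathrm{Re}\,\zeta\ge1/4$. So $\log\zeta$ is bounded, and its second and third derivatives are $O(n)$ on a smaller disc. This proves Eq. (28).

Further, on the disc of radius $\eta'=c\min(k^{-1/2},n^{-1/3})$, Eqs. (21) and (23) give

$$\zeta(s)\,[f(s)-f_0(s)]=e^{-(N-k)g(s)/\xi}\,d(s)+O(e^{-cn}).$$

The exponential is at most $Ce^{-ng/4}$ in modulus, and $g^{2/3}e^{-ng/4}\le Cn^{-2/3}$. By Eq. (24),

$$|f-f_0|\le C\min(1,kn^{-2/3})\le Ck\eta'^2.$$

Cauchy's estimates now give Eq. (29) for $f-f_0$. For $f_0$ the same bounds follow from $|f_0|\le Ce^{Ck|s|^2}$.

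### D. Distributions on the energy surface

We can now return to the isolated system. Let $\Psi$ denote $\Psi_F$ for $F=1$, and let $\sigma^2=\langle Y^2\rangle_\beta$. Equation (28) bounds $\sigma^2$ from above, and Eq. (12) at small $t$ bounds it from below. Thus

$$\sigma^2=(1+\beta)^2\,\mathrm{Var}_\beta H\asymp N.\tag{30}$$

Since $\langle Y\rangle_\beta=0$, Eq. (28) gives $\Psi(t)=e^{-\sigma^2t^2/2}[1+O(N|t|^3)]$ for $|t|\le cN^{-1/3}$. By Eq. (12), larger values of $|t|$ contribute $O(e^{-cN^{1/3}})$ to the integrals below. Hence $\int\Psi\,dt\asymp N^{-1/2}$, and

$$m_1\equiv\frac{\int it\,\Psi\,dt}{\int\Psi\,dt}=O(N^{-1}),\qquad m_2\equiv\frac{\int(it)^2\Psi\,dt}{\int\Psi\,dt}=-\frac1{\sigma^2}+O(N^{-3/2}).\tag{31}$$

The canonical density of the energy is proportional to $\rho(E')e^{-\beta E'}$. The logarithmic derivative of the density of $Y$ at zero is therefore $(\beta_{mc}-\beta)/(1+\beta)$. By Fourier inversion it equals $m_1$. This proves Eq. (4), and shows that $\langle F\rangle_{\beta_{mc}}=f(m_1)$.

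In the same way $\langle F|E\rangle=\int\Psi_F\,dt/\int\Psi\,dt$. For $|t|\le\eta/2$ we have $\Psi_F(t)=f(it)\Psi(t)$. We expand $f$ to second order, and by Eq. (29) the remainder is at most $Ck|t|^3/\eta$.

By Eq. (12), the region $|t|>\eta/2$ contributes at most $Ce^{-cN\eta^2}\le C(k/N)^2$ to the ratio. This holds both for $\Psi_F$ and for the Taylor polynomial times $\Psi$. Consequently

$$\langle F|E\rangle=f(0)+f'(0)\,m_1+\tfrac12f''(0)\,m_2+O\big(kN^{-3/2}/\eta\big).$$

The first two terms equal $f(m_1)+O(k/N^2)$. Inserting Eq. (31), we arrive at Eq. (6). Since $|f''(0)|\le Ck$, the upper bound in Eq. (5) follows. It remains true with $\beta$ in place of $\beta_{mc}$, because $|f(m_1)-f(0)|\le C\sqrt k/N$.

Let us show that the order $k/N$ is attained. Take $k=2j+1\ge5$. The $j$ spins at the even sites of the block are independent when all other spins are given. Let $\tau_i=\pm1$ according to whether $\epsilon_i$ lies above or below its conditional median at inverse temperature $\beta$. Choose

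$$F=\tfrac12\,\mathrm{Re}\prod_{i=2,4,\dots,2j}\big(1+\mathrm i\,\tau_i/\sqrt j\big),\qquad|F|\le\tfrac12\sqrt e<1 .$$

At $\beta_s$ the conditional mean of $\tau_i$ is $-v_is+O(s^2)$. Here $v_i$ is $1+\beta$ times the mean distance of $\epsilon_i$ from its median. Equation (9) gives $v_i\ge ca_i$, and then Eq. (11) gives $\langle v_iv_{i'}\rangle_\beta\ge c$. Therefore

$$f''(0)=-\frac1j\sum_{i<i'}\langle v_iv_{i'}\rangle_\beta\le-ck .$$

By Eq. (6), $D_k\ge ck/N$ when $N$ is large and $k/N$ is below a small numerical constant. Since $D_k$ does not decrease with $k$, the bound extends to all $5\le k\le N/2$. This completes the proof of Eq. (5).

Let us finally consider odd $N$, with the sign of $J$ as in Eq. (1). If $\beta J\le0$, the problem again reduces to Eq. (8) and nothing changes. If $\beta J>0$, the ring is frustrated: it reduces to Eq. (8) with one bond reversed. This inserts the reflection into the traces and changes the sign of the doublet term.

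Suppose that $N\ge N_0e^{2|\beta J|}$. Since $\lambda_1/\lambda_0\le\tanh|\beta J|$ and $\xi\le C(1+|\beta J|)$, we then have $ng\ge1$ and $n>n_0$. The doublet term is below $1/2$ in modulus, its sign plays no role, and Sec. IV C applies. Thus Eqs. (4)–(6) hold for the frustrated ring under this additional condition.

## V. Single particle energies

### A. Local field versus external field

In an interacting system one can assign two energies to a spin. The first is its excitation energy in the local field, $\varepsilon=b+\vec b\cdot\vec S_i$. In the canonical ensemble, and for given neighbours, its density is proportional to $e^{-\beta\varepsilon}$ on $[0,2b]$.

The pair $(b,\varepsilon)$ depends on three consecutive spins. By Eq. (5), its joint law in the isolated ring is within $C/N$ of a law in which $\varepsilon$, given $b$, has exactly the Boltzmann distribution at $\beta_{mc}$. Since $b\ge B$, the microcanonical density $n_{\rm loc}$ of $\varepsilon$ satisfies

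$$\int_0^{2B}\big|n_{\rm loc}(\varepsilon|E)-A\,e^{-\beta_{mc}\varepsilon}\big|\,d\varepsilon\le\frac CN,\tag{32}$$

with $A$ independent of $\varepsilon$. In this form Boltzmann's law holds at the microcanonical temperature for every coupling and every energy.

The second energy is $Bh$, the one considered in Ref. [1]. To prove Eq. (7), we may replace $n(h|E)$ by the canonical density $n_\beta(h)$ at a cost $C/N$. We may also replace $\beta_{mc}$ by $\beta$ in the Boltzmann density at the same cost. This follows from Eq. (4), since that density has a standard deviation of order $1/(1+\beta B)$.

Put $p=\beta B$, $\kappa=\beta J$ and $q=1-h^2$. Let $\nu_0$ be the law of a free spin, proportional to $e^{-pz}dS$. Removing the first spin leaves an open chain. Integrating over the azimuth of that spin around the $z$ axis, we get

$$n_\beta(h)\propto e^{-ph}\,\mathcal G(q),\qquad\mathcal G(q)=\big\langle I_0\big(\kappa(y_2+y_N)\sqrt q\,\big)\big\rangle_{\rm open}=\sum_{j\ge0}\gamma_jq^j,\tag{33}$$

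with $\gamma_0=1$ and $\gamma_j\ge0$. The factor $\mathcal G$ represents the familiar potential of mean force [15]. Our task is to estimate its effect uniformly.

By Eq. (33), $n_\beta$ is a mixture of the normalized laws $\nu_j\propto q^j\nu_0$, in which $\nu_0$ has weight $1/\nu_0(\mathcal G)$. Put

$$v=\nu_0(y^2)=\tfrac12\nu_0(q)=\frac{\coth p-1/p}{p}\asymp\frac1{1+p}.$$

The probability $\nu_j(q\le2v)$ decreases with $j$. Its first decrement is $\nu_0[(1-q/2v)_+]$. This is a positive continuous function of $p\ge0$ which tends to $1/e$ as $p\to\infty$, so it is at least $c$. The distance between $n_\beta$ and the free law is therefore

$$\asymp1-1/\nu_0(\mathcal G)\asymp\min\{1,\nu_0(\mathcal G)-1\}.\tag{34}$$

Let $\vartheta=\kappa v\asymp\theta$. For ferromagnetic couplings and even single spin measures, the Griffiths inequalities [16] state that moments of the $y_i$ are nonnegative and increase with the couplings. Hence $\langle(y_2+y_N)^2\rangle_{\rm open}\ge2v$ and $\gamma_1\ge\kappa^2v/2$. This gives $\nu_0(\mathcal G)-1\ge\vartheta^2$.

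The reverse bound is needed only for small $\vartheta$. Let $\mathcal K$ be the positive semidefinite kernel $e^{\kappa yy'}$ on $L^2(\nu_0)$, with eigenvalues $l_0\ge l_1\ge\dots$. Then $\nu_0(\mathcal G)=\mathrm{Tr}\,\mathcal K^N/(1,\mathcal K^{N-2}1)$.

The function $\log(\sinh\sqrt x/\sqrt x)$ is concave, with derivative $v/2$ at $x=p^2$. Therefore $\nu_0(e^{ty})\le e^{vt^2/2}$. Using this twice, the second time inside a Gaussian integral, we obtain

$$\sum_jl_j^2=\iint e^{2\kappa yy'}d\nu_0\,d\nu_0\le\nu_0\big(e^{2v\kappa^2y^2}\big)\le(1-4\vartheta^2)^{-1/2}.$$

Since $l_0\ge(1,\mathcal K1)\ge1$, both $l_0-1$ and $\sum_{j\ge1}l_j^2$ are $O(\vartheta^2)$. Let $\omega$ be the squared overlap of the constant function with the leading eigenvector. The inequality $1\le l_0\omega+l_1(1-\omega)$ gives $1-\omega=O(\vartheta^2)$. Thus

$$\nu_0(\mathcal G)\le\frac{l_0^N+C\vartheta^2}{\omega\,l_0^{N-2}}\le1+C\vartheta^2.$$

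Together with Eq. (34), the two bounds prove Eq. (7).

### B. Centre of the band versus finite energy density

In terms of $T=1/\beta$, the parameter in Eq. (7) is $\theta=|J|/(B+|T|)$. Along any sequence of even rings with $N\to\infty$, the law $n(h|E)\propto e^{-\beta_{mc}Bh}$ therefore becomes exact *if and only if* $|J|/(B+|T|)\to0$.

This criterion can be expressed through the energy. Integrating Eq. (30) from $\beta=0$, where $\langle H\rangle_0=0$, gives $|E|/N\asymp|\beta|/(1+|\beta|)$. For fixed $B>0$ and $J\ne0$, Eq. (7) then reads

$$c'\Big(\frac EN\Big)^2-\frac CN\le\Delta\le C'\Big(\frac EN\Big)^2+\frac CN,\tag{35}$$

with $c',C'>0$ depending on $J/B$ only. The prediction of Ref. [1] is thus correct, however strong the coupling, when $E=o(N)$. Its error is $O(1/N)$ in the window $|E|\lesssim\sqrt N$, which contains most of the states. At a nonzero energy per spin it fails by an amount which does not vanish with $N$.

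## VI. Concluding remarks

We have shown that in the spin ring of Borgonovi and Izrailev a block of $k$ spins has the Gibbs distribution at the microcanonical temperature, up to an error of the optimal order $k/N$. The constants are the same for all fields, couplings and energies. In this respect the interacting ring behaves like the independent variables of Ref. [2], although it need not contain even two independent pieces.

The derivation indicates the reason. Near the critical field the slow fluctuations carry only a bounded amount of energy, in units of $T$, per length $\xi$. For weaker fields the long correlation length belongs to the sign of $y$. By Eq. (24), this sign is coupled too weakly to the energy and to a block of consecutive spins to change the order of the error.

Some limits of the result should be stated. The numerical constants have not been evaluated, so the bounds give no quantitative prediction for rings of five or ten spins. The frustrated odd ring is covered only for $N\ge N_0e^{2|\beta J|}$. Finally, all statements concern averages over the energy surface. As in Ref. [1], identifying them with averages along one trajectory requires ergodicity, which is a separate question.

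## References

[1] F. Borgonovi and F. M. Izrailev, Phys. Rev. E **62**, 6475 (2000); arXiv:chao-dyn/9911018.

[2] P. Diaconis and D. A. Freedman, J. Theor. Probab. **1**, 381 (1988).

[3] R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. **54**, 173 (1977).

[4] N. Cancrini and F. Martinelli, Markov Process. Relat. Fields **6**, 23 (2000).

[5] Y. Kwon, J. Lee and G. Menz, arXiv:1910.07702.

[6] N. Cancrini and S. Olla, J. Stat. Phys. **168**, 707 (2017); arXiv:1701.07705.

[7] J. L. Lebowitz, J. K. Percus and L. Verlet, Phys. Rev. **153**, 250 (1967).

[8] F. G. S. L. Brandão and M. Cramer, arXiv:1502.03263.

[9] H. Tasaki, J. Stat. Phys. **172**, 905 (2018); arXiv:1609.06983.

[10] D. J. Scalapino, M. Sears and R. A. Ferrell, Phys. Rev. B **6**, 3409 (1972).

[11] J. A. Krumhansl and J. R. Schrieffer, Phys. Rev. B **11**, 3535 (1975).

[12] S. V. Nagaev, Theory Probab. Appl. **2**, 378 (1957).

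[13] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, Providence, 2005), Chap. 2.

[14] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), Chap. VII.

[15] J. G. Kirkwood, J. Chem. Phys. **3**, 300 (1935).

[16] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
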